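\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Eb{\mathbb{E}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Gc{\mathcal{G}}
\newcommand\Oc{\mathcal{O}}
\newcommand\Pc{\mathcal{P}}
\newcommand\dhat{\hat{d}}
\newcommand\comp{\mathrm{c}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\alstar{\alpha^{\star}}
\newcommand\kappastar{\kappa^{\star}}
\newcommand\alfm{\alpha^{\mathrm{FM}}}
\newcommand\kind{k^{\mathrm{ind}}}
\newcommand\sm{\setminus}
\DeclareMathOperator{\Bin}{Bin}

\title[Star decompositions for every degree]{Star decompositions of random regular graphs\\of every degree}
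\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the edges of a $d$-regular graph can be partitioned into stars with $k>d/2$ edges, then the graph has an independent set of density $1-d/(2k)$. Harangi showed that for random regular graphs of sufficiently large fixed degree there is no further obstruction besides divisibility, except possibly at the largest admissible value $k=k^{\mathrm{ind}}_d$.

We remove the restriction on the degree. The statement holds for every fixed $d\geq 3$. If $d$ grows with the number $N$ of vertices and $(2+\varepsilon)\log N/\log\log N\leq d\leq N-1$, then there is no exception at all: asymptotically almost surely, the two necessary conditions are sufficient for all $k$ simultaneously.

For fixed $d\geq 100$ we also settle the case $k=k^{\mathrm{ind}}_d$, unless the real number whose integer part defines $k^{\mathrm{ind}}_d$ has fractional part below $e^{-d/10}$. A condition of this kind is necessary: as $d\to\infty$, existence turns into non-existence at fractional part $\big((8+o(1))(\log d)/d\big)^{d/2}$.
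\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}

Let $\Gc_{N,d}$ be chosen uniformly from the simple $d$-regular graphs on $\{1,\ldots,N\}$, where $d\geq 3$ and $Nd$ is even. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $N\to\infty$. The degree is fixed unless we say otherwise.

A \emph{$k$-star} consists of $k$ edges sharing a vertex, called its center, and a \emph{$k$-star decomposition} is a partition of the edge set into $k$-stars. When we say that $\Gc_{N,d}$ a.a.s.~has one, $N$ runs through the integers with $2k \mid Nd$. By a \emph{near-decomposition} we mean a family of edge-disjoint $k$-stars that leaves fewer than $k$ edges uncovered. If $2k\mid Nd$, the two notions agree.

For $k>d/2$ no vertex can be the center of two stars. So a decomposition has $Nd/(2k)$ distinct centers, and the other vertices form an independent set of density
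\[ \al_{d,k} := 1-\frac{d}{2k} . \]
The independence ratio of $\Gc_{N,d}$ converges in probability to a constant $\alstar_d$ \cite{BGT}, which is at most the explicit first moment bound $\alfm_d$ (see Section~\ref{sec:ind_ratio}). Put
\[ \kappa_d(\al):=\frac{d}{2(1-\al)}, \qquad \kappastar_d:=\kappa_d(\alstar_d), \qquad
\kind_d:=\lfloor\kappastar_d\rfloor, \qquad k^+_d:=\lfloor \kappa_d(\alfm_d)\rfloor . \]
Then $\kappa_d(\al_{d,k})=k$, and a.a.s.~there is no $k$-star decomposition for $k>\kind_d$. We have $\kind_d\leq k^+_d$, and both numbers are $d/2+(1+o(1))\log d$ as $d\to\infty$.

Delcourt, Greenhill, Isaev, Lidick\'y and Postle \cite{DGILP} conjectured that the existence of $k$-star decompositions has a threshold in $k$, equal to $k^+_d-1$ or $k^+_d$.\footnote{In \cite{DGILP}, $k^+_d$ is the largest integer strictly below $\kappa_d(\alfm_d)$. This is the same number because $\alfm_d$ is irrational; see Section~\ref{sec:ind_ratio}.} Harangi \cite{Har1} proposed the following version.

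\begin{conjecture}[\cite{Har1}] \label{conj:sd}
For all $d\geq3$, other than $d=5$ and possibly a few more degrees, $\Gc_{N,d}$ a.a.s.~has a $k$-star decomposition whenever $d/2<k\leq\kind_d$.
\end{conjecture}

The case $(d,k)=(4,3)$ is due to Delcourt and Postle \cite{DP}. In \cite{DGILP} existence was proved for $d/2<k\leq d/2+\max\{1,\frac16\log d\}$ and, by checking a sufficient condition numerically, for $d/2<k\leq k^+_d-1$ when $d\leq 200$. The main theorem of \cite{Har1} gives existence for $d/2<k\leq\kind_d-1$ when $d$ exceeds an unspecified constant. It also covers $k=\kind_d$ if the fractional part $\{\kappastar_d\}$ exceeds $(\log d)^3/d$, which is the case for a set of degrees of density $1$. Further specific pairs $(d,k)$ were treated by computer in \cite{Har1,GH}. For $k\leq d/2$ see \cite{DGILP,Har2}. All these results concern fixed degrees.

Our first theorem removes the assumption that $d$ is large, and it replaces $(\log d)^3/d$ by an exponentially small quantity.

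\begin{theorem} \label{thm:fixed}
\leavevmode
\begin{enumerate}[(a)]
\item For every $d\geq3$ and $d/2<k\leq k^+_d-1$, and in particular for $d/2<k\leq\kind_d-1$, the graph $\Gc_{N,d}$ a.a.s.~has a $k$-star decomposition.
\item If $d\geq100$ and $d/2<k\leq\kappastar_d-e^{-d/10}$, then $\Gc_{N,d}$ a.a.s.~has a near-decomposition into $k$-stars. Hence Conjecture~\ref{conj:sd} holds for every $d\geq 100$ with
\begin{equation} \label{eq:frac}
\{\kappastar_d\}\geq e^{-d/10} .
\end{equation}
\item At most $2\log D+\Oc(1)$ degrees $d\leq D$ violate \eqref{eq:frac}.
\end{enumerate}
\end{theorem}

For $d<100$, part (a) is the numerical result of \cite{DGILP} mentioned above. Our own arguments use no computer.

The method also applies when $d$ grows with $N$. Once the degree is about $2\log N/\log\log N$, it gives a complete answer. We write $i(G)$ for the size of a largest independent set of $G$, and we set
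\[ w_d(c):=\left(\frac{c\log d}{d}\right)^{d/2} . \]

\begin{theorem} \label{thm:growing}
Fix $\eps>0$, let $d=d(N)\leq N-1$ tend to infinity, and let $\Gc=\Gc_{N,d}$.
\begin{enumerate}[(a)]
\item A.a.s.~$\Gc$ has a near-decomposition into $k$-stars for all $k\leq d/2$ and for all $k>d/2$ with
\[ \al_{d,k}N\leq i(\Gc)-\lfloor w_d(8+\eps)N\rfloor . \]
\item If $d\geq(2+\eps)\log N/\log\log N$, then a.a.s.~the following holds for all $k\geq1$: the graph $\Gc$ has a $k$-star decomposition if and only if $2k\mid Nd$ and $i(\Gc)\geq\al_{d,k}N$.
\end{enumerate}
\end{theorem}

One would like to drop \eqref{eq:frac} for fixed degrees as well. Our last theorem shows that the decomposition requires the independence ratio to exceed $\al_{d,k}$ by a positive margin, and it determines this margin up to a factor $e^{o(d)}$.

\begin{theorem} \label{thm:window}
Let $0<\eps<8$ and let $d$ be fixed and sufficiently large in terms of $\eps$.
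\begin{enumerate}[(a)]
\item If $\{\kappastar_d\}\geq w_d(8+\eps)$, then $\Gc_{N,d}$ a.a.s.~has a $\kind_d$-star decomposition.
\item If $\{\kappastar_d\}\leq w_d(8-\eps)$, then $\Gc_{N,d}$ a.a.s.~has no $\kind_d$-star decomposition.
\end{enumerate}
\end{theorem}

We do not prove Conjecture~\ref{conj:sd} in full. For $d<100$ we add nothing about the case $k=\kind_d$. For large $d$, Theorem~\ref{thm:window} shows that what remains is an arithmetic question: any proof of the conjecture would also prove that $\{\kappastar_d\}>w_d(8-\eps)$ for all large $d$. We expect \eqref{eq:frac} to hold for every $d\geq 100$, but we cannot show this. For any given degree it can be tested numerically, since Cs\'oka and Harangi \cite{CH} recently extended the formula of Ding, Sly and Sun \cite{DSS} for $\alstar_d$ to all $d\geq 20$.

\subsection*{Proof outline}
We follow the plan of \cite{Har1}. One looks for a \emph{thin} independent set, in which no vertex of the graph has many neighbors, and then places a star at every vertex outside it. We show that the second step needs only a spectral gap.

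The main new ingredient concerns the first step. In \cite{Har1} the vertices with many neighbors in an independent set are controlled by a union bound over all large independent sets. This causes a loss that is polynomial in $1/d$, and it requires $\alstar_d$ to be very close to $\alfm_d$. We consider only one independent set, namely the first maximum independent set $I$ in a fixed ordering. It does not change when we delete vertices outside $I$. Given the rest of the graph, the neighbors of the deleted vertices are shared among them uniformly at random. So it is unlikely that one deleted vertex has many more neighbors in $I$ than the others. This yields a binomial tail bound, and it needs only a rough upper bound on $|I|$.

For non-existence, we express the problem as an optimization over sets of half-edges, to which the interpolation method applies. The result is the usual 1-RSB (one-step replica symmetry breaking) bound for independent sets with an extra negative term.

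\subsection*{Notations}
For a graph $G$ and $U\subseteq V(G)$, we write $U^\comp=V(G)\sm U$, and $G-U$ is the subgraph induced on $U^\comp$. The number of edges between disjoint sets $U,W$ is $e[U,W]$, and $e[v,U]$ is the number of edges joining a vertex $v$ to $U$. We use $x_+=\max\{x,0\}$ and $h(x)=-x\log x$, with natural logarithms. A binomial random variable is denoted by $\Bin(d,q)$, and $\Eb[X;\mathcal A]$ is the expectation of $X$ times the indicator of the event $\mathcal A$.

\subsection*{Organization of the paper}
Section~\ref{sec:det} contains the deterministic part of the argument. Section~\ref{sec:facts} collects the results that we quote. Thin independent sets are constructed in Section~\ref{sec:thin}, and the criterion for non-existence is proved in Section~\ref{sec:interp}. The three theorems are deduced in Section~\ref{sec:proofs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
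\section{Star decompositions from a spectral gap} \label{sec:det}

In this section $G$ is a simple $d$-regular graph on $N$ vertices. Let $d=\mu_1\geq\dots\geq\mu_N$ be its adjacency eigenvalues and let $\gamma=\gamma(G):=d-\mu_2$. By the Alon--Milman inequality \cite{AM},
\begin{equation} \label{eq:AM}
e[U,U^\comp]\geq\gamma\,\frac{|U|\,|U^\comp|}{N} \quad\text{for all } U\subseteq V(G).
\end{equation}

Suppose that we want edge-disjoint $k$-stars, with $n_v$ of them centered at $v$. This amounts to assigning $kn_v$ incident edges to each vertex $v$, using no edge twice. The number of edges meeting a set $U$ is $(d|U|+e[U,U^\comp])/2$. By Hall's theorem, the stars exist if and only if
\begin{equation} \label{eq:Hall}
e[U,U^\comp]\geq\sum_{v\in U}(2kn_v-d) \quad\text{for all } U\subseteq\{v: n_v>0\}.
\end{equation}

\begin{definition}[\cite{Har1}]
An independent set $A$ is \emph{$\dhat$-thin} if $e[v,A]\leq\dhat$ for every vertex $v$.
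\end{definition}

Let $i_{\dhat}(G)$ be the size of a largest $\dhat$-thin independent set. The next lemma is a spectral counterpart of the sufficient condition in \cite[Section 2]{Har1}.

\begin{lemma} \label{lem:sd}
Let $k>d/2$ and $\dhat\leq\gamma/2$. If $i_{\dhat}(G)\geq\al_{d,k}N$, then $G$ has a near-decomposition into $k$-stars.
\end{lemma}
\begin{proof}
Subsets of thin sets are thin, so there is a $\dhat$-thin independent set $A$ of size $\lceil\al_{d,k}N\rceil$. Since $|A^\comp|=\lfloor Nd/(2k)\rfloor$, it suffices to place one star at each vertex of $A^\comp$. Put $m=2k-d$. The inequality $|A|\geq\al_{d,k}N$ is equivalent to $d|A|\geq m|A^\comp|$. By \eqref{eq:Hall}, we must show that $e[U,U^\comp]\geq m|U|$ for all $U\subseteq A^\comp$.

Let $W=A^\comp\sm U$. If $\gamma|W|\geq mN$, the claim follows from \eqref{eq:AM}, because $W\subseteq U^\comp$. Otherwise we apply \eqref{eq:AM} to $W$ and use $2e[W,A]\leq\gamma|W|$:
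\begin{align*}
e[U,U^\comp]&=d|A|+e[W,W^\comp]-2e[W,A] \\
&\geq d|A|-\gamma|W|^2/N\geq m|A^\comp|-m|W|=m|U| . \qedhere
\end{align*}
\end{proof}

For Theorem~\ref{thm:growing} we also need the range $k\leq d/2$. As in \cite{Har2}, the numbers of stars at different vertices will differ by at most one.

\begin{lemma} \label{lem:small_k}
If $d$ exceeds an absolute constant and $\gamma\geq0.95d$, then $G$ has a near-decomposition into $k$-stars for every $k\leq d/2$.
\end{lemma}
\begin{proof}
Write $d=2ks+m$ with $0\leq m<2k$. We will choose a set $B$ of size $\lfloor mN/(2k)\rfloor$, and place $s+1$ stars at each vertex of $B$ and $s$ stars at every other vertex. This gives $\lfloor Nd/(2k)\rfloor$ stars in total. Condition \eqref{eq:Hall} becomes
\begin{equation} \label{eq:Hall2}
e[U,U^\comp]\geq2k|U\cap B|-m|U| .
\end{equation}
As $m\geq2k|U\cap B|/N$, the right-hand side is at most $2k|U\cap B|\,|U^\comp|/N$. So \eqref{eq:AM} gives \eqref{eq:Hall2} whenever $2k|U\cap B|\leq\gamma|U|$. In particular, any $B$ works if $m=0$ or $2k\leq0.95d$. We may therefore assume that $s=1$ and $1\leq m<0.05d$.

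Color the vertices independently and uniformly with four colors. A given vertex has more than $0.3d$ neighbors of some color with probability at most $4e^{-d/200}$, and this event is mutually independent of all but at most $d^2$ of the other such events. By the Lov\'asz local lemma, some coloring avoids all of them. Its largest color class $V_1$ satisfies $|V_1|\geq N/4$ and $e[v,V_1]\leq0.3d$ for all $v$.

Split $V_1$ into $r=\lceil0.15d/m\rceil$ parts so that the number of edges inside the parts is minimal. Then each vertex of $V_1$ has at most $0.3d/r\leq2m$ neighbors in its own part. Since $4rm\leq0.6d+4m\leq2k$, some part has at least $mN/(2k)$ vertices. We choose $B$ inside this part.

It remains to check \eqref{eq:Hall2} when $\gamma|U|<2k|U\cap B|$. In this case $|U|\leq mN/\gamma\leq N/19$. Let $B'=U\cap B$ and $W=U\sm B$. By \eqref{eq:AM} we have $e[W,W^\comp]\geq0.9d|W|\geq2e[W,B']$. Hence
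\[ e[U,U^\comp]=e[B',(B')^\comp]+e[W,W^\comp]-2e[W,B']\geq(d-2m)|B'|=(2k-m)|B'| , \]
which implies \eqref{eq:Hall2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Independent sets, eigenvalues and concentration} \label{sec:facts}

\subsection{The independence ratio} \label{sec:ind_ratio}
Bollob\'as \cite{Bol} proved that $\alstar_d\leq\alfm_d$, where $\alfm_d$ is the unique point of $(0,1/2)$ at which
\[ \varphi_d(\al):=h(\al)+h(1-\al)-\frac d2\big(2h(1-\al)-h(1-2\al)\big) \]
changes sign from positive to negative. This point is irrational. Indeed, if $\al=a/b$ in lowest terms were a root, then $(1-\al)^{2(d-1)(b-a)}=\al^{2a}(1-2\al)^{d(b-2a)}$. But a prime factor of $b-a$ divides none of $a$, $b$ and $b-2a$.

We have
\[ 2h(1-\al)-h(1-2\al)=\sum_{n\geq2}\frac{2^n-2}{n(n-1)}\,\al^n\geq\al^2+\al^3 , \]
so $\varphi_d(0.07)<0.254-0.262<0$ for $d\geq100$. Thus, for $d\geq100$,
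\begin{equation} \label{eq:007}
\alstar_d\leq\alfm_d<0.07, \qquad\text{and}\qquad 0.5d\leq\kappa_d'(\al)\leq0.6d \quad\text{on } [0,0.07].
\end{equation}
Gerencs\'er and Harangi \cite[Theorem 1.3]{GH} proved that for every $d\geq3$,
\begin{equation} \label{eq:GH}
\alstar_d\geq\alfm_d-\frac{4\sqrt2}{e}\,\frac{\sqrt{\log d}}{d^{3/2}} .
\end{equation}
By a theorem of Frieze and {\L}uczak \cite{FL}, if $d$ exceeds an absolute constant and $d\leq(\log N)^2$, where $d$ may depend on $N$, then a.a.s.
\begin{equation} \label{eq:FL}
i(\Gc_{N,d})=\frac{2N}{d}\big(\log d-\log\log d+\Oc(1)\big) .
\end{equation}

The exact value of $\alstar_d$ is needed only for Theorems~\ref{thm:fixed}(c) and~\ref{thm:window}(b). For $\la>1$ and $0<q<1$ let
\[ \Pc_d(\la,q):=\log\big(1+(\la-1)(1-q)^d\big)-\frac d2\log\big(1-(1-1/\la)q^2\big) . \]
The 1-RSB bound \cite{LO} states that
\begin{equation} \label{eq:1RSB}
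\alstar_d\log\la\leq\Pc_d(\la,q) \quad\text{for all } d\geq 3,\ \la>1,\ 0<q<1.
\end{equation}
Ding, Sly and Sun \cite[Theorem 1]{DSS} showed that for large $d$ equality holds at a pair $(\la,q)=(\la_d,q_d)$ satisfying $1.6\log d\leq dq\leq3\log d$ and
\begin{equation} \label{eq:DSS}
\la(1-q)^d=q(1-t), \qquad \alstar_d=q\,\frac{1+(d/2-1)t}{1+q-t}, \qquad\text{where } t=(1-q)^{d-1}.
\end{equation}
(See \cite[Section 1.2]{CH} for this form of their formula.) Since $dt\to0$, we have $q_d\sim\alstar_d$. So, as $d\to\infty$,
\begin{equation} \label{eq:asymp}
q_d\sim\frac{2\log d}{d}, \qquad \la_d=d^{1+o(1)}, \qquad (\la_d-1)(1-q_d)^d\sim q_d .
\end{equation}

\subsection{Eigenvalues}
For fixed $d$, Friedman's theorem \cite{Fri} gives $\mu_2\leq2\sqrt{d-1}+o(1)$ a.a.s. In particular, a.a.s.
\begin{equation} \label{eq:Friedman}
\gamma(\Gc_{N,d})\geq d-2\sqrt d .
\end{equation}
There is also an absolute constant $C_0$ such that, for any $d=d(N)$ with $3\leq d\leq N-1$, a.a.s.
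\begin{equation} \label{eq:spec}
\max\{|\mu_2|,|\mu_N|\}\leq C_0\sqrt d .
\end{equation}
See \cite{CGJ} for $d=\Oc(N^{2/3})$ and \cite{TY} for $\sqrt N\leq d\leq N/2$. For $d>N/2$ one passes to the complement, whose nontrivial eigenvalues are $-1-\mu_j$ for $j\geq 2$.

\subsection{Concentration} \label{sec:conc}
In the \emph{configuration model} each vertex carries $d$ half-edges, and the $Nd$ half-edges are paired uniformly at random. Conditioned on being simple, the resulting multigraph is $\Gc_{N,d}$. For fixed $d$ it is simple with probability bounded away from $0$, so a.a.s.~statements carry over to $\Gc_{N,d}$.

A \emph{switching} replaces two pairs $xy,x'y'$ by $xx',yy'$. Let $d$ be fixed, and let $X$ be a function of the pairing that changes by $\Oc(1)$ under every switching. Then a.a.s.~$|X-\Eb X|\leq N^{2/3}$ \cite[Theorem 2.19]{Wor}.

This applies to $i$, and to $i_{\dhat}$ for $\dhat\geq1$. (In a multigraph we count edges with multiplicity, and an independent set contains no vertex with a loop.) Indeed, adding an edge cannot increase these parameters. It decreases them by at most $1$, because if the new edge meets the set, then it suffices to remove one of its endpoints from the set.

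%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Thin subsets of a maximum independent set} \label{sec:thin}

Fix a linear order on the subsets of $\{1,\dots,N\}$ in which larger sets come first. For a graph $H$ whose vertices lie in $\{1,\dots,N\}$, let $I(H)$ be the first independent set of $H$. Then $|I(H)|=i(H)$. Every independent set of $H-S$ is independent in $H$, and therefore
\begin{equation} \label{eq:stable}
I(H-S)=I(H) \quad\text{whenever } S\cap I(H)=\emptyset .
\end{equation}
In this section $\Gc=\Gc_{N,d}$ and $I=I(\Gc)$. The following lemma is the key step. It is not asymptotic, so it applies to fixed and growing degrees alike.

\begin{lemma} \label{lem:key}
Let $s,\dhat\geq1$ be integers, let $\eta>0$, and let $a,q\in(0,1)$. Assume that
\[ q\geq\frac1{s+1}+(1+\eta)\frac a{1-a} \qquad\text{and}\qquad
p:=(1-a)^s\frac\eta{1+\eta}-\frac{s^2(d^2+1)}N>0 . \]
Then
\[ \Eb\big[\,i(\Gc)-i_{\dhat}(\Gc)\,;\ i(\Gc)\leq aN\,\big]\leq\frac Np\;\Eb\big(\Bin(d,q)-\dhat\big)_+ . \]
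\end{lemma}
\begin{proof}
For each vertex $v$, mark $(e[v,I]-\dhat)_+$ of its neighbors in $I$. The unmarked vertices of $I$ form a $\dhat$-thin set, so $i(\Gc)-i_{\dhat}(\Gc)\leq\sum_v(e[v,I]-\dhat)_+$. It therefore suffices to show, for a fixed vertex $v$, that
\begin{equation} \label{eq:onevertex}
p\;\Eb\big[(e[v,I]-\dhat)_+\,;\ |I|\leq aN\big]\leq\Eb\big(\Bin(d,q)-\dhat\big)_+ .
\end{equation}

Choose vertices $u_1,\dots,u_s$ uniformly at random, independently of each other and of $\Gc$. Put $S=\{v,u_1,\dots,u_s\}$ and $J=I(\Gc-S)$, and let $R$ be the set of vertices of degree $d-1$ in $\Gc-S$. Consider the events
\[ \mathcal D=\{v,u_1,\dots,u_s\text{ are at pairwise distance at least }3\}, \qquad
\mathcal Q=\{|R\cap J|\leq q|R|\} . \]
We bound $T:=\Eb\big[(e[v,J]-\dhat)_+\,;\ \mathcal D\cap\mathcal Q\big]$ from above and from below.

\emph{Upper bound.} Condition on $u_1,\dots,u_s$, on the event $\mathcal D$, and on the graph $\Gc-S$. This determines $R$, $J$, and whether $\mathcal Q$ holds. The neighborhoods of $v,u_1,\dots,u_s$ form an ordered partition of $R$ into $s+1$ sets of size $d$. Conversely, every such partition gives exactly one simple $d$-regular graph consistent with the conditioning. Hence the neighborhood of $v$ is a uniformly random $d$-subset of $R$, and $e[v,J]$ is hypergeometric.

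By Hoeffding's comparison theorem \cite[Theorem 4]{Hoe}, the expectation of a convex function of $e[v,J]$ can only increase if we sample with replacement. The function $x\mapsto(x-\dhat)_+$ is convex and nondecreasing, and $|R\cap J|/|R|\leq q$ on $\mathcal Q$. So $T$ is at most the right-hand side of \eqref{eq:onevertex}.

\emph{Lower bound.} Now condition on $\Gc$, and suppose that $|I|\leq aN$ and $v\notin I$. (If $v\in I$, then $e[v,I]=0$.) With probability at least $(1-a)^s$, all the $u_j$ lie outside $I$. Given this, $\sum_je[u_j,I]$ has expectation $sd|I|/(N-|I|)\leq sda/(1-a)$. By Markov's inequality, the bound
\begin{equation} \label{eq:Markov}
\sum_{j=1}^se[u_j,I]\leq(1+\eta)\,sd\,\frac a{1-a}
\end{equation}
then holds with conditional probability at least $\eta/(1+\eta)$. A ball of radius $2$ has at most $d^2+1$ vertices, so $\mathcal D$ fails with probability at most $\binom{s+1}2(d^2+1)/N\leq s^2(d^2+1)/N$.

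Thus, with probability at least $p$, we have $S\cap I=\emptyset$, and both \eqref{eq:Markov} and $\mathcal D$ hold. In that case $J=I$ by \eqref{eq:stable}, and
\[ |R\cap J|\leq d+(1+\eta)\,sd\,\frac a{1-a}\leq q(s+1)d=q|R| , \]
so $\mathcal Q$ holds too. Hence $T$ is at least the left-hand side of \eqref{eq:onevertex}.
\end{proof}

We use two choices of the parameters.

\begin{lemma} \label{lem:thin}
\leavevmode
\begin{enumerate}[(a)]
\item Let $d\geq100$ be fixed and let $\dhat=\lfloor0.4d\rfloor$. Then a.a.s.
\[ i(\Gc)-i_{\dhat}(\Gc)\leq20e^{-0.18d}N . \]
\item Fix $\eps,C>0$ and let $\dhat=\lfloor d/2-C\sqrt d\rfloor$. Suppose that $d$ is fixed and sufficiently large, or that $d\to\infty$ with $d\leq(\log N)^2$. Then a.a.s.
\[ i(\Gc)-i_{\dhat}(\Gc)\leq w_d(8+\eps)N . \]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $L=i(\Gc)-i_{\dhat}(\Gc)$, so that $0\leq L\leq N$. For fixed $d$, Section~\ref{sec:conc} shows that $L$ is a.a.s.~within $o(N)$ of a deterministic number. Consequently, if $d$ is fixed and $i(\Gc)\leq aN$ a.a.s., then a.a.s.
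\begin{equation} \label{eq:Lconc}
L\leq\Eb[L\,;\ i(\Gc)\leq aN]+o(N) .
\end{equation}

(a) We apply Lemma~\ref{lem:key} with $a=0.07$, $s=19$, $\eta=0.3$ and $q=0.15$. This is allowed because $0.05+1.3\cdot7/93<0.15$, while $p\to0.93^{19}\cdot3/13>1/18$ as $N\to\infty$. For every integer $x$ we have $(x-\dhat)_+\leq4^{x-\dhat-1}\leq4^{x-0.4d}$. Hence
\[ \Eb\big(\Bin(d,q)-\dhat\big)_+\leq\big(1.45\cdot4^{-0.4}\big)^d\leq e^{-0.18d} . \]
By \eqref{eq:007} we have $i(\Gc)\leq aN$ a.a.s., so the claim follows from \eqref{eq:Lconc}.

(b) Here $o(1)$ refers to $d\to\infty$. We may assume that $N\geq d^8$. Take $a=2(\log d)/d$, $s=d$ and $\eta=1/\log d$. Then we can take $q=(2+o(1))(\log d)/d$, and we have $p=d^{-2+o(1)}$. Moreover,
\[ \frac1p\,\Eb\big(\Bin(d,q)-\dhat\big)_+\leq\frac dp\,2^dq^{\dhat}=(4q)^{d/2}e^{o(d)}\leq w_d(8+\eps/2) \]
for large $d$. By Lemma~\ref{lem:key}, $\Eb[L\,;\ i(\Gc)\leq aN]\leq w_d(8+\eps/2)N$. By \eqref{eq:FL}, $i(\Gc)\leq aN$ a.a.s. For fixed $d$ we conclude by \eqref{eq:Lconc}. For $d\to\infty$ we use Markov's inequality, since $w_d(8+\eps/2)/w_d(8+\eps)\to0$.
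\end{proof}

When $d$ is large compared to $N$, neighborhoods overlap and Lemma~\ref{lem:key} does not apply. In this range it is enough to delete two vertices. Resampling the neighborhoods of two vertices is a known device; compare the shuffling coupling of Cook \cite{Cook}.

\begin{lemma} \label{lem:dense}
With probability at least $1-N^2e^{-d/50}$, every vertex $v$ satisfies
\[ e[v,I]\leq d/5+|\mu_N| . \]
\end{lemma}
\begin{proof}
Fix $u\neq v$. Condition on $H=\Gc-\{u,v\}$ and on whether $uv$ is an edge, and let $J=I(H)$. The vertices of degree $d-2$ in $H$ are joined to both $u$ and $v$. Those of degree $d-1$ form a set $R$ of size $2r\leq2d$, half of which is joined to $u$ and the other half to $v$. All $\binom{2r}r$ splits are equally likely.

If $Y=e[v,R\cap J]$, then $e[v,J]-e[u,J]=2(Y-\Eb Y)$. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, this exceeds $d/5$ with probability at most $\exp(-2(d/10)^2/d)=e^{-d/50}$.

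Take a union bound over the ordered pairs $(u,v)$ and use \eqref{eq:stable}. With the stated probability, $e[v,I]\leq e[u,I]+d/5$ for all $u,v\notin I$. The average of $e[u,I]$ over $u\notin I$ is $d|I|/(N-|I|)$. This is at most $|\mu_N|$ by Hoffman's ratio bound $|I|\leq N|\mu_N|/(d+|\mu_N|)$; see \cite{BH}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An interpolation bound for star decompositions} \label{sec:interp}

The proof below uses the interpolation method of Guerra \cite{Gue} and Franz and Leone \cite{FrL}, which was adapted to graphs with given degrees in \cite{BGT,Sal,LO}. The new point is the optimization problem to which we apply it.

\begin{proposition} \label{prop:interp}
Fix $d\geq3$, $d/2<k<d$, $\la>1$ and $0<q<1$. Put $b=1-1/\la$ and
\[ Z=1+(\la-1)(1-q)^d-b\,\Pb\big(\Bin(d,q)>k\big), \qquad c=-\log(1-bq^2) . \]
If $\al_{d,k}\log\la>\log Z+cd/2$, then $\Gc_{N,d}$ a.a.s.~has no $k$-star decomposition.
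\end{proposition}
\begin{proof}
We work with the $Nd$ half-edges of the configuration model. A \emph{structure} $\Gamma$ consists of some disjoint pairs of half-edges, together with a set of unpaired half-edges that we call \emph{pinned}. The remaining half-edges are \emph{free}. Let $\tau=(\tau_x)$ be independent Bernoulli$(q)$ variables indexed by the half-edges.

A set $\sigma$ of half-edges is \emph{admissible} if it contains at most one element of each pair, and no pinned $x$ with $\tau_x=1$. Its \emph{score} is $\sum_v\psi(\sigma_v)$, where $\sigma_v$ is the number of half-edges of $\sigma$ at $v$, and
\[ \psi(j)=\begin{cases}1&\text{if }j=d,\\0&\text{if }d-k\leq j<d,\\-1&\text{if }j<d-k.\end{cases} \]
Let $X(\Gamma,\tau)$ be the largest score of an admissible set, and let $\Phi(\Gamma)=\log\Eb_\tau\la^{X(\Gamma,\tau)}$.

If all half-edges are paired, then $X(\Gamma,\tau)$ does not depend on $\tau$. Write $X_N$ for its value on a uniformly random pairing. Given a $k$-star decomposition, take from each edge the half-edge that is not at the center of its star. The resulting set is admissible, with $\sigma_v=d-k$ at the centers and $\sigma_v=d$ elsewhere. So a decomposition forces $X_N\geq\al_{d,k}N$.

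Removing one element of $\sigma$ preserves admissibility and lowers the score by at most $1$. Hence adding a pair or a pin lowers $X$ by $0$ or $1$. In particular, Section~\ref{sec:conc} applies to $X_N$, and it suffices to prove that
\begin{equation} \label{eq:goal}
\Eb X_N\cdot\log\la\leq N(\log Z+cd/2)+\Oc(\sqrt N) .
\end{equation}

\emph{Step 1: one pair against two pins.} Fix $\Gamma$. For a free half-edge $x$, let $f_x=f_x(\tau)$ be the indicator that every optimal admissible set contains $x$. It depends only on the bits of the pinned half-edges. Pinning $x$ lowers $X$ by exactly $\tau_xf_x$. Pairing two distinct free half-edges $x,y$ lowers $X$ by exactly $f_xf_y$, because some optimal set stays admissible if and only if some optimal set misses $x$ or $y$.

Let $\langle\cdot\rangle$ denote expectation under the law of $\tau$ reweighted by $\la^{X(\Gamma,\tau)}$. Then the two operations change $\Phi$ by
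\[ \Delta_x:=\log\big(1-bq\langle f_x\rangle\big) \qquad\text{and}\qquad \Delta_{xy}:=\log\big(1-b\langle f_xf_y\rangle\big), \]
respectively. We use the second formula to define $\Delta_{xx}$ as well. All these numbers lie in $[-\log\la,0]$.

Let $x,y$ be independent uniform free half-edges. Let $\tau^1,\tau^2,\dots$ be independent samples from the reweighted law, and put $Q_n=\Eb_x\prod_{\ell=1}^nf_x(\tau^\ell)$. Then $\Eb_x\langle f_x\rangle^n=\langle Q_n\rangle$ and $\Eb_{x,y}\langle f_xf_y\rangle^n=\langle Q_n^2\rangle$. Expanding the logarithms gives
\begin{equation} \label{eq:square}
\Eb_{x,y}\Delta_{xy}-2\,\Eb_x\Delta_x-c=-\sum_{n\geq1}\frac{b^n}n\big\langle(Q_n-q^n)^2\big\rangle\leq0 .
\end{equation}
If there are at least $r$ free half-edges, conditioning on $x\neq y$ changes the first term by at most $(\log\la)/r$.

\emph{Step 2: summation.} Let $F_j(r)$ be the average of $\Phi$ over all structures with $j$ pairs and $r$ free half-edges. Put $D_j(r)=F_j(r+1)-F_j(r)$, which lies in $[0,\log\la]$. Averaging \eqref{eq:square} over the structures with $j$ pairs and $r+2$ free half-edges, we obtain
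\[ F_{j+1}(r)-F_j(r+2)\leq-2D_j(r+1)+c+\frac{\log\la}r . \]
Equivalently,
\[ F_{j+1}(r)-F_j(r)\leq D_j(r)-D_j(r+1)+c+\frac{\log\la}r . \]
Let $M=\lfloor\sqrt N\rfloor$, and let $\bar F_j$ be the average of $F_j(r)$ over $M\leq r<2M$. The terms $D_j$ telescope, so
\[ \bar F_{j+1}\leq\bar F_j+c+\frac{2\log\la}M \qquad\text{for } 0\leq j<j_0:=\frac{Nd}2-M . \]
Summing over $j$ gives $\bar F_{j_0}\leq\bar F_0+cNd/2+\Oc(\sqrt N)$.

\emph{Step 3: the two ends.} Adding or removing $\Oc(M)$ pins and pairs changes $\Phi$ by $\Oc(M)$. Hence
\[ \bar F_{j_0}=\Eb X_N\cdot\log\la+\Oc(\sqrt N) \qquad\text{and}\qquad \bar F_0=F_0(0)+\Oc(\sqrt N) . \]
When all half-edges are pinned, the set $\{x:\tau_x=0\}$ is optimal, since $\psi$ is nondecreasing. The vertices then contribute independently, so
\[ F_0(0)=N\log\Eb\,\la^{\psi(d-\Bin(d,q))}=N\log Z . \]
This proves \eqref{eq:goal}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
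\section{Proofs of the main theorems} \label{sec:proofs}

By \eqref{eq:007}, for $d\geq100$ and $d/2<k\leq\kappastar_d$ we have
\begin{equation} \label{eq:convert}
\frac{\kappastar_d-k}{0.6d}\leq\alstar_d-\al_{d,k}\leq\frac{\kappastar_d-k}{0.5d} .
\end{equation}
As before, we write $\Gc=\Gc_{N,d}$.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We start with (b). For $d\geq100$ we have $e^{0.08d}>12d$, so \eqref{eq:convert} gives
\[ \alstar_d-\al_{d,k}\geq\frac{e^{-d/10}}{0.6d}>20e^{-0.18d} . \]
Let $\dhat=\lfloor0.4d\rfloor$. By Lemma~\ref{lem:thin}(a), a.a.s.~$i_{\dhat}(\Gc)\geq\al_{d,k}N$. By \eqref{eq:Friedman}, a.a.s.~$\gamma/2\geq d/2-\sqrt d\geq\dhat$. Lemma~\ref{lem:sd} now gives the near-decomposition.

(a) For $d<100$ this is \cite[Section 1.3]{DGILP}. For $d\geq100$, \eqref{eq:007} and \eqref{eq:GH} give
\[ \kappa_d(\alfm_d)-\kappastar_d\leq0.6\cdot\frac{4\sqrt2}e\sqrt{\frac{\log d}d}<0.3 . \]
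Hence $k^+_d-1<\kappastar_d-0.7$, and (b) applies.

(c) Put $m_d=2\kappastar_d-d$. We first show that
\begin{equation} \label{eq:increase}
m_d-m_{d-1}\geq1/d \quad\text{for all large } d.
\end{equation}
Let $(\la,q)=(\la_d,q_d)$ and $c=-\log(1-(1-1/\la)q^2)$. By \eqref{eq:asymp}, $c=q^2+o(q/d)$. Using \eqref{eq:DSS} and \eqref{eq:asymp}, we get
\begin{align*}
\Pc_d(\la,q)&=dq^2/2+(1+o(1))q, \\
\Pc_{d-1}(\la,q)-\Pc_d(\la,q)&\leq\la q(1-q)^{d-1}-\frac c2\leq\frac{q^2}{1-q}-\frac c2=\frac{q^2}2+o(q/d) .
\end{align*}
It follows that $d\,\Pc_d(\la,q)-(d-1)\Pc_{d-1}(\la,q)\geq(1-o(1))q$. Now \eqref{eq:1RSB} holds for $d-1$, and it holds with equality for $d$. So the numbers $\be_d:=d\alstar_d$ satisfy
\[ \be_d-\be_{d-1}\geq(1-o(1))\frac q{\log\la}=\frac{2-o(1)}d . \]
Since $m_d=\be_d+\be_d^2/(d-\be_d)$ and $\be_{d-1}\leq\be_d=\Oc(\log d)$, we obtain
\[ m_d-m_{d-1}\geq\be_d-\be_{d-1}-\Oc\big((\log d)^2/d^2\big) , \]
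and \eqref{eq:increase} follows.

If $d$ violates \eqref{eq:frac}, then $m\leq m_d<m+2e^{-d/10}$ for the integer $m=2\kind_d-d$. By \eqref{eq:increase}, two large degrees violating \eqref{eq:frac} cannot have the same $m$. By \eqref{eq:FL}, $0\leq m\leq2\log d$ for large $d$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
Let $\dhat=\lfloor d/2-C_0\sqrt d\rfloor$. By \eqref{eq:spec}, a.a.s.~$\gamma\geq0.95d$ and $\gamma/2\geq\dhat$. We claim that a.a.s.
\begin{equation} \label{eq:loss}
i(\Gc)-i_{\dhat}(\Gc)\leq\lfloor w_d(8+\eps)N\rfloor .
\end{equation}
Passing to subsequences, we may assume that $d\leq(\log N)^2$ for all $N$, or that $d>(\log N)^2$ for all $N$. In the first case \eqref{eq:loss} is Lemma~\ref{lem:thin}(b), as the left-hand side is an integer. In the second case $N^2e^{-d/50}\to0$. Lemma~\ref{lem:dense} and \eqref{eq:spec} then show that a.a.s.~$e[v,I(\Gc)]\leq d/5+C_0\sqrt d\leq\dhat$ for all $v$, so the left-hand side of \eqref{eq:loss} is $0$.

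None of these events involves $k$. On their intersection, Lemma~\ref{lem:small_k} covers all $k\leq d/2$, and Lemma~\ref{lem:sd} covers all $k>d/2$ that satisfy the condition in (a).

For (b), the necessity of the two conditions was explained in the introduction. (The second one is vacuous for $k\leq d/2$.) For sufficiency, note that
\[ -\log w_d(8+\eps)=\Big(\frac12-o(1)\Big)d\log d\geq\Big(1+\frac\eps2-o(1)\Big)\log N . \]
So $\lfloor w_d(8+\eps)N\rfloor=0$ for large $N$, and (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $k=\kind_d$. For large $d$ we have $d/2<k=d/2+\Oc(\log d)$, and $\kappastar_d-k=\{\kappastar_d\}$.

(a) By \eqref{eq:convert}, for large $d$,
\[ \alstar_d-\al_{d,k}\geq\frac{w_d(8+\eps)}{0.6d}>w_d(8+\eps/2) . \]
Let $\dhat=\lfloor d/2-\sqrt d\rfloor$. Lemma~\ref{lem:thin}(b), applied with $\eps/2$, shows that a.a.s.~$i_{\dhat}(\Gc)\geq\al_{d,k}N$. We conclude by \eqref{eq:Friedman} and Lemma~\ref{lem:sd}.

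(b) We apply Proposition~\ref{prop:interp} with $(\la,q)=(\la_d,q_d)$. By \eqref{eq:asymp}, for large $d$,
\[ \pi:=\Pb\big(\Bin(d,q)>k\big)\geq\binom d{k+1}q^{k+1}(1-q)^d=(4q)^{d/2}e^{o(d)}\geq w_d(8-\eps/2) . \]
Both $b$ and $Y:=1+(\la-1)(1-q)^d$ tend to $1$. Hence $\log Z=\log(Y-b\pi)\leq\log Y-\pi/2$, and so
\[ \log Z+cd/2\leq\Pc_d(\la,q)-\pi/2=\alstar_d\log\la-\pi/2 . \]
On the other hand, \eqref{eq:convert} and the assumption give
\[ (\alstar_d-\al_{d,k})\log\la\leq\frac{2\log\la}d\,w_d(8-\eps)<\frac\pi2 \]
for large $d$. Thus $\al_{d,k}\log\la>\log Z+cd/2$, and a.a.s.~there is no $k$-star decomposition.
\end{proof}

\end{document}
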